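\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\haf}{haf}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{#1}\\[1mm]\textbf{Input:} #2\\\textbf{Task:} #3\end{minipage}}\medskip}

\title{Asymptotically Optimal Measurement Schedules\\ for Fermionic Partial Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-body correlations of $n$ fermionic modes are determined by the Majorana monomials of even degree at most $2k$, and commuting monomials can share a measurement setting. Bonet-Monroig, Babbush and O'Brien asked how many settings are needed. For $k=2$ they proved that the answer lies between $\frac43n^2$ and $\frac{10}{3}n^2$ to leading order, and left the gap open.

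We determine the answer asymptotically for every fixed $k$: it is $(1+o(1))\binom{2n}{2k}/\binom nk$. In combinatorial terms, we construct this many perfect matchings of $K_{2n}$ so that every set of $2k$ vertices is a union of $k$ edges of one of them. The construction is deterministic and runs in time almost linear in the size of its output.

More generally, we find the leading constant whenever the Majorana operators fall into a fixed number of equally large sectors, and the required monomials are specified by their sectors. We work out two cases. With $s$ balanced parity symmetries, the optimum for $k=2$ is $(\frac43\cdot2^{-s}+o(1))n^2$. For real molecular Hamiltonians on $N$ orbitals it is $(1+o(1))N^2$, which halves the bound of Inoue et al.
\end{abstract}

\section{Introduction}
A quantum simulation is useful only if one can read the quantities of interest off the state that it prepares. For interacting fermions, many of these quantities are linear functions of a $k$-body reduced density matrix ($k$-RDM) with $k$ small. The energy of a molecule, for example, is determined by the $2$-RDM. The entries of this matrix cannot all be measured at once, so one divides the observables into commuting groups and runs a separate circuit for each group. This leads to a scheduling problem: how few groups suffice?

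For $n$ fermionic modes the problem has a simple combinatorial form. There are $2n$ Majorana operators, and the observables of top degree are the products of $2k$ of them. Two such products commute exactly when their index sets share an even number of elements. The standard way to obtain a commuting group is to fix a perfect matching of the $2n$ indices and take all unions of $k$ edges. We say that the matching \emph{covers} these sets. The corresponding measurement can be carried out by a Clifford circuit of depth $O(n)$ on a line of qubits~\cite{BBO}. A perfect matching covers $\binom nk$ sets of size $2k$, and for large $n$ no commuting group is larger~\cite{BBO,CP,DEF,FT}. The number of groups is therefore at least
\begin{equation}\label{eq:count}
\binom{2n}{2k}\Big/\binom nk=\frac{(2n-1)(2n-3)\cdots(2n-2k+1)}{1\cdot3\cdots(2k-1)}.
\end{equation}

Bonet-Monroig, Babbush and O'Brien~\cite{BBO} posed the problem of covering all $2k$-sets by as few matchings as possible. For $k=1$, a $1$-factorization attains~\eqref{eq:count}. For $k=2$ they gave a schedule with about $\frac{10}3n^2$ matchings, and asked whether the factor $5/2$ between this and~\eqref{eq:count} can be reduced, by a better bound or by a better schedule. Finite fields help here. Matchings defined by hyperovals and conics appear in the work of Cameron~\cite{Cameron} and of Inoue et al.~\cite{Inoue}. Recently, Yoshida et al.~\cite{Yoshida} gave a construction modulo a prime that exploits the three ways of pairing a $4$-set. Along these lines one can reach $(2+o(1))n^2$ matchings.\footnote{For a prime $p\equiv3\pmod 4$, the $p(p-1)/2$ involutions of $\mathrm{PSL}_2(p)$ are perfect matchings of the projective line. They cover every $4$-set, because its double transpositions extend to a four-group in $\mathrm{PGL}_2(p)$, and this group meets a subgroup of index two nontrivially.} For $k\ge3$, the best bound on the number of matchings that we know of is $O(n^k\log n)$. It comes from choosing them at random, as in the protocol of Zhao, Rubin and Miyake~\cite{ZRM}. There are also efficient protocols that use ancillas or unsharp joint measurements~\cite{JKMN,MCO}, but these do not divide the observables into commuting groups.

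Our main result is that~\eqref{eq:count} is asymptotically exact for every fixed $k$. We construct
\[
\Bigl(1+O\bigl((\log n)^{-1/(k+2)}\bigr)\Bigr)\binom{2n}{2k}\Big/\binom nk
\]
perfect matchings that cover all even sets of size at most $2k$, in deterministic time $n^{k+1+o(1)}$ (Theorem~\ref{thm:rdm}). For $k=2$ this gives $(\frac43+o(1))n^2$ and answers the question of~\cite{BBO}. The error term decays slowly, so the result identifies the leading constant but does not promise shorter schedules for small systems.

The theorem can also be read as an existence result for approximate designs. Bamberg and Klawuhn~\cite{BK} call a set of perfect matchings that covers each $2k$-set exactly once an $(n-k,k)$-factorisation of index~$1$. They show that for $k=2$ and $n\geq 4$ such a set can exist only if $3$ divides $n$. Our matchings cover all but a vanishing fraction of the $2k$-sets exactly once, with no condition on $n$.

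Physical symmetries often make some of the monomials irrelevant. We therefore prove the result in a more general form, where the indices are split into a fixed number of equally large \emph{sectors}, and a $2k$-set is required or not according to the sectors of its elements. The leading constant is then given by a finite-dimensional optimization problem (Theorems~\ref{thm:main} and~\ref{thm:lower}). We solve this optimization problem in two cases from the literature.

The first case is the $2$-RDM of a state with $s$ balanced parity symmetries. The schedule of~\cite{BBO} has leading term $(\frac{10}3\cdot4^{-s}+2\cdot2^{-s})n^2$. We show that the optimal leading term is $\frac43\cdot2^{-s}n^2$.

The second case is a real molecular Hamiltonian on $N$ spatial orbitals. Inoue et al.~\cite{Inoue} measure all its terms in $(2+o(1))N^2$ settings. We use $(1+o(1))N^2$ settings, and no grouping of the monomials into commuting sets does asymptotically better.

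\paragraph{Our methods.}
The uniform distribution on perfect matchings is an optimal \emph{fractional} schedule, so the task is to round it without loss. Independent sampling loses a logarithmic factor. Pippenger-type theorems on nearly perfect covers do not apply directly, since a single matching covers $\Theta(n^k)$ of the $\Theta(n^{2k})$ sets.

We take a fractional schedule on a very small vertex set and replace every vertex by a copy of a vector space over a finite field. An edge $uv$ with a vector label $\alpha$ becomes the matching that joins $x$ in the copy of $u$ to $\alpha-x$ in the copy of $v$. If $k$ such edges cover a set, then the sum of its $2k$ vectors equals the sum of the $k$ labels. \emph{This sum does not depend on how the set is paired.} Hence all the small matchings that compete for a set can divide the work according to the value of the sum, even when they pair the set in different ways. Linear algebra then provides labels with which each small matching covers exactly its share. This last step adapts the block spreading technique of Wilson~\cite{Wilson} and Blanchard~\cite{Blanchard}, which lowers the index of a design by inflating its points.

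The construction misses the sets that have two elements in the same copy. We cover them separately by matching those two elements to each other, and we keep the different edges apart with perfect hash families~\cite{NSS}. (Binary partitions and hashing were used for measurement scheduling in~\cite{BBO,CW}.) If the closest two elements have binary names with a common prefix of length $d$, then hashing costs a factor $O(d)$, while their closeness saves a factor $2^d$. The total cost of these sets is therefore negligible.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} defines the problem and lists the known results that we use. Section~\ref{sec:main} proves the general upper bound from a rounding theorem, whose proof follows in Section~\ref{sec:spread}. Section~\ref{sec:app} contains the three applications. Section~\ref{sec:lower} proves the lower bound for arbitrary commuting groups, and Section~\ref{sec:concl} lists some open questions.

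\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
We write $[m]=\{1,\dots,m\}$ and $(2k-1)!!=1\cdot3\cdots(2k-1)$. The positive integers $k$ and $c$ are fixed throughout, and implied constants may depend on them. The base of $\log$ is~$2$.

\paragraph*{Schedules.}
The Majorana operators $(\gamma_v)_{v\in V}$ are Hermitian and satisfy $\gamma_u\gamma_v+\gamma_v\gamma_u=2\delta_{uv}I$. For sets $X,Y\subseteq V$ of even size, the monomials $\prod_{v\in X}\gamma_v$ and $\prod_{v\in Y}\gamma_v$ commute if and only if $|X\cap Y|$ is even. We identify monomials with their index sets.

\begin{dfn}[Schedule]
A family of sets of even size is \emph{commuting} if any two members have an intersection of even size. A \emph{matching} on $V$ is a set of disjoint pairs of elements of $V$. It \emph{covers} $X$ if $X$ is a union of some of its pairs. A \emph{schedule} for a family $\cF$ is a list of matchings such that every member of $\cF$ is covered by one of them. We denote by $\chi(\cF)$ the least number of commuting families whose union is $\cF$.
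\end{dfn}

The sets covered by one matching form a commuting family, so every schedule for $\cF$ has size at least $\chi(\cF)$. If $|V|$ is even, each matching in a schedule can be extended to a perfect matching. If $V'\subseteq V$, then deleting all pairs not contained in $V'$ does not change which subsets of $V'$ are covered. We may therefore enlarge the ground set when constructing a schedule.

\paragraph*{Sectors and patterns.}
Let $V_N=[c]\times[N]$, and call $\{a\}\times[N]$ \emph{sector} $a$. The \emph{type} of a $2k$-subset of $V_N$ is the multiset $t=\{t_1,\dots,t_{2k}\}$ of the sectors of its elements. A \emph{pattern} is a nonempty set $\cP$ of types, and $\cF_N(\cP)$ is the family of all $2k$-subsets of $V_N$ whose type is in $\cP$.

\begin{dfn}[Value of a pattern]\label{dfn:value}
A \emph{profile} is a symmetric nonnegative $c\times c$ matrix with all row sums at most $1$. For a type $t$ and a profile $W$, let
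\[
\haf_t(W)=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}W_{t_it_j},
\]
where $\pi$ ranges over the $(2k-1)!!$ partitions of $[2k]$ into pairs. The \emph{value} of a pattern $\cP$ is
\[
\nu(\cP)=\max_{\mathcal D}\ \min_{t\in\cP}\ \mathbb{E}_{W\sim\mathcal D}\haf_t(W),
\]
where $\mathcal D$ ranges over the finitely supported probability distributions on profiles.
\end{dfn}

The vectors $(\haf_t(W))_{t\in\cP}$ form a compact subset of $\mathbb R^{\cP}$. By Carath\'eodory's theorem the maximum is attained, by a distribution on at most $|\cP|+1$ profiles. The profile with all entries $1/c$ shows that $\nu(\cP)>0$.

The \emph{profile of a matching} on $V_N$ is the matrix $W$ in which $NW_{ab}$ is the number of vertices of sector $a$ that are matched to a vertex of sector $b$.

\paragraph*{Hashing, primes and sunflowers.}
We use three known results. The second follows from the prime number theorem with the classical error term $O(xe^{-\Omega(\sqrt{\ln x})})$.

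\begin{thm}[\cite{NSS}]\label{thm:hash}
Fix $\ell\ge2$. For every $m\ge\ell$ one can construct deterministically, in time $m(\log m)^{O(1)}$, a family of $O_\ell(\log m)$ functions $[m]\to[\ell]$ such that every $\ell$-subset of $[m]$ is mapped injectively by one of them.
\end{thm}

\begin{thm}[see {\cite[Chapter 6]{MV}}]\label{thm:prime}
Fix $C>0$. For all sufficiently large $x$ there is a prime $p$ with $x\le p\le x(1+(\ln x)^{-C})$.
\end{thm}

\begin{thm}[\cite{ER}]\label{thm:sunflower}
Among more than $\ell!\,m^\ell$ distinct sets of size $\ell$ there are $m+1$ sets whose pairwise intersections are all equal.
\end{thm}

\section{From fractional schedules to schedules}\label{sec:main}

In this section we build a schedule for $\cF_N(\cP)$ with $(1+o(1))N^k/\nu(\cP)$ matchings. The main tool is the following rounding theorem. For sets $S\subseteq Q$ and $A$, a \emph{lift} of $S$ to $Q\times A$ is a set of the form $\{(v,x_v):v\in S\}$ with all $x_v\in A$.

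\begin{thm}\label{thm:spread}
Let $\cS$ be a family of $2k$-subsets of a finite set $Q$. Let $G_1,\dots,G_g$ be matchings on $Q$, not necessarily distinct, such that every $S\in\cS$ is covered by $G_i$ for at least $D\ge1$ indices $i$. Let $r\ge|Q|^k$ be an integer and let $p\ge|\cS|$ be a prime. Then the family of all lifts of members of $\cS$ to $Q\times\Fp^r$ has a schedule of size at most
\[
g\Bigl(\frac1D+\frac1p\Bigr)p^{kr}.
\]
It can be constructed deterministically in time $p^{(k+1)r}(gpr)^{O(1)}$.
\end{thm}

Theorem~\ref{thm:spread} is proved in Section~\ref{sec:spread}. To apply it we need a list $G_1,\dots,G_g$ with a small ratio $g/D$, and a way to cover the sets that are not lifts.

\paragraph*{A fractional schedule on a small set.}
We first relate Definition~\ref{dfn:value} to matchings.

\begin{lemma}\label{lem:profile}
Let $N\ge2k$, and let $M$ be a matching on $V_N$ with profile $W$. For every type $t$, the fraction of the sets of type $t$ that are covered by $M$ is $N^{-k}(\haf_t(W)+O(1/N))$.
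\end{lemma}
\begin{proof}
Consider the tuples $(v_1,\dots,v_{2k})$ of distinct vertices with $v_i$ in sector $t_i$. Every set of type $t$ arises from the same number of tuples, so we may count tuples instead of sets. Their number lies between $(N-2k+1)^{2k}$ and $N^{2k}$.

A tuple is covered if and only if there is a partition $\pi$ of $[2k]$ into pairs with $\{v_i,v_j\}\in M$ for all $\{i,j\}\in\pi$, and then $\pi$ is unique. Fix $\pi$. If repeated vertices are allowed, the number of tuples that satisfy this condition is $\prod_{\{i,j\}\in\pi}NW_{t_it_j}$. Such a tuple with a repeated vertex uses some edge of $M$ twice, and there are $O(N^{k-1})$ of these. Summing over $\pi$, we get $N^k\haf_t(W)+O(N^{k-1})$ covered tuples. Since $\haf_t(W)\le(2k-1)!!$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:template}
For every pattern $\cP$ and all sufficiently large $q$, one can find in time $q^{O(q)}$ a list of $g\le2q(q!)^c$ matchings on $V_q$ that covers every member of $\cF_q(\cP)$ at least $D\geq 1$ times, where
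\[
\frac gD\le\Bigl(\frac1{\nu(\cP)}+O\Bigl(\frac1q\Bigr)\Bigr)q^k.
\]
\end{lemma}
\begin{proof}
Let an optimal distribution in Definition~\ref{dfn:value} give probability $y_j$ to the profile $W^j$, for $j\in[m]$, where $m\le|\cP|+1$. Choose a matching $M_j$ on $V_q$ with $\lfloor qW^j_{ab}\rfloor$ edges between any two different sectors $a,b$, and with $\lfloor qW^j_{aa}/2\rfloor$ edges inside each sector $a$. It exists because the row sums of $W^j$ are at most $1$. Its profile differs from $W^j$ by at most $2/q$ in each entry.

For each $j$ and each of the $(q!)^c$ permutations $\rho$ of $V_q$ that preserve every sector, put $\lceil qy_j\rceil$ copies of $\rho(M_j)$ on the list. Then $g\le(q+m)(q!)^c$. These permutations form a group that acts transitively on the sets of each type. By Lemma~\ref{lem:profile}, a set of type $t\in\cP$ is therefore covered at least
\[
\sum_{j}qy_j\,(q!)^c\,q^{-k}\bigl(\haf_t(W^j)-O(1/q)\bigr)\ \ge\ q^{1-k}(q!)^c\bigl(\nu(\cP)-O(1/q)\bigr)
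\]
times. This gives the bound on $g/D$.

The list is determined by the edge counts of the matchings $M_j$ and by the multiplicities, that is, by $O(1)$ integers between $0$ and $q$. The algorithm tries all feasible choices with total multiplicity at most $2q$, computes $D$ directly for each, and keeps the one with the smallest ratio $g/D$.
\end{proof}

\paragraph*{Sets with two close elements.}
The next lemma takes care of the sets that are not lifts. With $d_0=0$ it already gives a schedule of the optimal order of magnitude for all $2k$-sets.

\begin{lemma}\label{lem:close}
Let $0\le d_0\le h$ be integers. The family of all $2k$-subsets of $\{0,1\}^h$ in which some two elements agree on the first $d_0$ bits has a schedule of size $O((d_0+1)2^{kh-d_0})$. It can be constructed deterministically in time $2^{(k+1)h}h^{O(1)}$.
\end{lemma}
\begin{proof}
For a coloring $f\colon\{0,1\}^h\to[k]$ and nonzero vectors $a_1,\dots,a_k\in\{0,1\}^h$, let
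\[
M(f;a_1,\dots,a_k)=\bigl\{\{x,x\oplus a_i\}: i\in[k],\ f(x)=f(x\oplus a_i)=i\bigr\},
\]
where $\oplus$ is bitwise addition modulo $2$. This is a matching, since the only possible partner of $x$ is $x\oplus a_{f(x)}$.

For every $d$ with $d_0<d\le h$ and $2^d\ge2k$, take the family of functions $\{0,1\}^d\to[2k]$ from Theorem~\ref{thm:hash}. Apply them to the first $d$ bits of $x$, and compose them with all maps $[2k]\to[k]$. This gives $O(d)$ colorings $f$. For each of them, put in the schedule all matchings $M(f;a_1,\dots,a_k)$ in which $a_1$ begins with $d-1$ zeros. The size of the schedule is at most
\[
\sum_{d>d_0}O(d)\cdot2^{h-d+1}\cdot2^{(k-1)h}=O\bigl((d_0+1)2^{kh-d_0}\bigr),
\]
and each matching is written down in time $2^hh^{O(1)}$.

Now let $X$ be a member of the family. Let $d$ be the least integer such that the elements of $X$ have distinct prefixes of length $d$. Then $d_0<d\le h$ and $2^d\ge2k$. By minimality, two elements $x_1,y_1$ of $X$ agree on the first $d-1$ bits. Split the other elements arbitrarily into pairs $\{x_i,y_i\}$ for $2\le i\le k$, and set $a_i=x_i\oplus y_i$ for all $i\in[k]$. Some hash function is injective on the $2k$ prefixes, so one of our colorings has $f(x_i)=f(y_i)=i$ for all $i$. The matching $M(f;a_1,\dots,a_k)$ is in the schedule and covers $X$.
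\end{proof}

\paragraph*{The schedule.}
It remains to choose the parameters.

\begin{thm}\label{thm:main}
Fix $k$, $c$ and a pattern $\cP$. There is a deterministic algorithm that runs in time $N^{k+1+o(1)}$ and outputs at most
\[
\Bigl(\frac1{\nu(\cP)}+O\bigl((\log N)^{-1/(k+2)}\bigr)\Bigr)N^k
\]
matchings on $V_N$ that cover every member of $\cF_N(\cP)$ and every even set of size less than $2k$.
\end{thm}
\begin{proof}
We may assume that $N$ is large. Set
\[
q=\bigl\lfloor(\ln N)^{2/(2k+3)}\bigr\rfloor,\qquad r=(cq)^k,\qquad x=(N/q)^{1/r},
\]
and take the list of Lemma~\ref{lem:template}, with its parameters $g$ and $D$. Since $\ln N\ge q^{k+3/2}$, we have
\[
\ln x\ge\frac{\ln N}{2r}\ge\frac{q^{3/2}}{2c^k}.
\]
As $\ln(qg)=O(q\log q)$, it follows that $\ln x\ge q$, $x\ge qg$ and $x\ge2^{cq}$. Theorem~\ref{thm:prime} with $C=k+1$ gives a prime $p$ with $x\le p\le x(1+q^{-k-1})$. Thus
\begin{equation}\label{eq:param}
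p\ge qg\ge qD,\qquad p\ge|\cF_q(\cP)|,\qquad \frac Nq\le p^r\le e^{c^k/q}\cdot\frac Nq.
\end{equation}
Split each sector of $V_N$ into $q$ \emph{blocks} of size at most $\lceil N/q\rceil$. The blocks are indexed by $V_q$. The schedule has three parts.

\begin{enumerate}
\item Since $\lceil N/q\rceil\le p^r$, we can map each block injectively into $\Fp^r$, and so regard $V_N$ as a subset of $V_q\times\Fp^r$. A member of $\cF_N(\cP)$ with at most one element in each block is then a lift of a member of $\cF_q(\cP)$. By Theorem~\ref{thm:spread}, Lemma~\ref{lem:template} and~\eqref{eq:param}, the number of matchings needed to cover all these sets is at most
\[
\frac gD\Bigl(1+\frac1q\Bigr)p^{kr}\le\Bigl(\frac1{\nu(\cP)}+O\Bigl(\frac1q\Bigr)\Bigr)N^k.
\]

\item Give each vertex a binary name of length $h$. Its first $d_0=\lceil\log(cq)\rceil$ bits identify the block, and its remaining $\lceil\log\lceil N/q\rceil\rceil$ bits identify the vertex within the block. Then $2^h=O(N)$. Lemma~\ref{lem:close} covers all $2k$-sets with two elements in one block by $O(N^k(\log q)/q)$ matchings.

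\item For each $1\le j<k$, apply Lemma~\ref{lem:close} with $j$ in place of $k$ and with $d_0=0$. This covers all smaller even sets by $O(N^{k-1})$ matchings.
\end{enumerate}

Since $2/(2k+3)>1/(k+2)$, we have $(\log q)/q=O((\log N)^{-1/(k+2)})$, which gives the bound on the size. For the running time, note that $q\le(\ln N)^{2/5}$, so $q^{O(q)}$, $g$ and $r$ are all $N^{o(1)}$. Also $p\le2N^{1/r}=N^{o(1)}$, so $p$ can be found by exhaustive search. Each of the three parts therefore takes time $N^{k+1+o(1)}$.
\end{proof}

\section{Construction of a schedule for lifts}\label{sec:spread}
We now prove Theorem~\ref{thm:spread}, after two lemmas of linear algebra.

\paragraph*{Common complements.}
The first lemma is standard. We include a proof because we need an algorithm.

\begin{lemma}\label{lem:complement}
Let $U$ be a finite-dimensional vector space over $\Fp$, and let $K_1,\dots,K_m$ be subspaces of the same codimension $d$, where $1\le m\le p$. Then there is a subspace $L$ with $U=K_i\oplus L$ for all $i$. It can be found in time polynomial in $p$ and $\dim U$.
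\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$ take $L=\{0\}$. For $d>0$ we first find a vector $v$ outside all the subspaces. Start with any $v\notin K_1$, and go through $i=2,\dots,m$. Suppose that $v$ avoids $K_1,\dots,K_{i-1}$ but lies in $K_i$. Choose $w\notin K_i$. None of the $p$ vectors $w+\xi v$, $\xi\in\Fp$, lies in $K_i$. Each earlier subspace contains at most one of them, as otherwise it would contain $v$. Since $i-1<p$, one of them avoids $K_1,\dots,K_i$, and we replace $v$ by it.

The subspaces $K_i+\langle v\rangle$ have codimension $d-1$, so they have a common complement $L'$. Then $L=L'+\langle v\rangle$ is as required.
\end{proof}

\paragraph*{Labelings with prescribed sums.}
The second lemma provides the edge labels for one matching. It imposes one linear condition on each of many $k$-sets of edges, and realizes every solution of every condition without repetition. For $\alpha\in A^G$ and $T\subseteq G$, we write $\alpha|_T$ for the restriction of $\alpha$ to $T$.

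\begin{lemma}\label{lem:labels}
Let $A=\Fp^r$, let $G$ be a finite set, and let $\cT$ be a nonempty family of at most $p$ subsets of $G$, each of size $k$. Let $(\lambda_T)_{T\in\cT}$ be linearly independent linear functionals on $A$, and let $\sigma_T\in\Fp$ for $T\in\cT$. Then there is an affine subspace $B\subseteq A^G$ of size $p^{kr-1}$ such that for every $T\in\cT$,
\[
\{\alpha|_T:\alpha\in B\}=\Bigl\{a\in A^T:\lambda_T\Bigl(\sum_{e\in T}a_e\Bigr)=\sigma_T\Bigr\}.
\]
A description of $B$ can be computed in time polynomial in $p$, $r$ and $|G|$.
\end{lemma}
\begin{proof}
For $\alpha\in A^G$, put $\varphi_T(\alpha)=\lambda_T(\sum_{e\in T}\alpha_e)$. By linear independence there are vectors $w_T\in A$ with $\lambda_T(w_T)=1$ and $\lambda_{T'}(w_T)=0$ for $T'\ne T$. For $e\in T$, let $u_{T,e}\in A^G$ be equal to $w_T$ at position $e$ and to zero elsewhere. Then
\begin{equation}\label{eq:dual}
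\varphi_T(u_{T,e})=1,\qquad\varphi_{T'}(u_{T,e})=0\quad\text{for }T'\ne T.
\end{equation}

Let $U=\bigcap_{T\in\cT}\ker\varphi_T$, and let $H_T=\{a\in A^T:\lambda_T(\sum_{e\in T}a_e)=0\}$. The space $H_T$ has dimension $kr-1$, and restriction to $T$ maps $U$ into $H_T$. We claim that this map is onto. Given $a\in H_T$, extend it by zeros to $\alpha\in A^G$. For every $T'\in\cT$ other than $T$, choose $e(T')\in T'\setminus T$, which is possible because $|T'|=|T|$. By~\eqref{eq:dual}, the vector
\[
\alpha-\sum_{T'\ne T}\varphi_{T'}(\alpha)\,u_{T',e(T')}
\]
lies in $U$. Its restriction to $T$ is $a$, which proves the claim.

Consequently the subspaces $K_T=\{\alpha\in U:\alpha|_T=0\}$ all have codimension $kr-1$ in $U$. Lemma~\ref{lem:complement} gives a common complement $L$. It has dimension $kr-1$, and for every $T\in\cT$ restriction maps it bijectively onto $H_T$. Finally, choose any $e_T\in T$ for each $T$, and put $\beta=\sum_T\sigma_Tu_{T,e_T}$. By~\eqref{eq:dual} we have $\varphi_T(\beta)=\sigma_T$ for all $T$, so $B=\beta+L$ is as required. Apart from Lemma~\ref{lem:complement}, the computation only involves solving linear systems.
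\end{proof}

\paragraph*{The main construction.}
We now divide the lifts among the given matchings.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Write $A=\Fp^r$ and $\ell=\lceil p/D\rceil$. The construction has four steps.

\begin{enumerate}
\item Choose distinct elements $z_S\in\Fp$ for $S\in\cS$, and define
\[
\lambda_S(\xi_1,\dots,\xi_r)=\xi_1+z_S\xi_2+\dots+z_S^{r-1}\xi_r.
\]
By the Vandermonde determinant, any $r$ or fewer of these functionals are linearly independent.

\item For $S\in\cS$, let $I_S$ be the set of indices $i$ such that $G_i$ covers $S$. Since $|I_S|\cdot\ell\ge D\ell\ge p$, we can fix a surjection $\sigma_S\colon I_S\times[\ell]\to\Fp$.

\item For $i\in[g]$, let $\cT_i$ be the family of those $k$-subsets $T$ of $G_i$ whose union $S(T)$ belongs to $\cS$. Discard $i$ if $\cT_i$ is empty. As $G_i$ is a matching, different members of $\cT_i$ have different unions. Hence $|\cT_i|\le|\cS|\le p$. Also $|\cT_i|\le|Q|^k\le r$, so the functionals $\lambda_{S(T)}$, $T\in\cT_i$, are linearly independent. For each $j\in[\ell]$, apply Lemma~\ref{lem:labels} to $G_i$ and $\cT_i$, with these functionals and with the values $\sigma_{S(T)}(i,j)$. Call the resulting set $B_{i,j}\subseteq A^{G_i}$.

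\item For every $\alpha\in B_{i,j}$, put in the schedule the set of pairs
\[
M_i(\alpha)=\bigl\{\{(u,x),(v,y)\}: e=\{u,v\}\in G_i,\ x,y\in A,\ x+y=\alpha_e\bigr\}.
\]
It is a matching: a vertex $(u,x)$ determines the edge $e$ containing $u$, and hence both $v$ and $y$.
\end{enumerate}

The number of matchings is at most $g\ell p^{kr-1}\le g(1/D+1/p)p^{kr}$. Each has at most $|Q|p^r$ edges, and the bound on the running time follows.

Consider a lift $X=\{(v,x_v):v\in S\}$ of some $S\in\cS$. Since $\sigma_S$ is surjective, there are $i\in I_S$ and $j\in[\ell]$ with
\[
\sigma_S(i,j)=\lambda_S\Bigl(\sum_{v\in S}x_v\Bigr).
\]
Let $T\in\cT_i$ be the set of edges of $G_i$ whose union is $S$, and put $a_e=x_u+x_v$ for $e=\{u,v\}\in T$. Then $\sum_{e\in T}a_e=\sum_{v\in S}x_v$, so $\lambda_S(\sum_{e\in T}a_e)=\sigma_S(i,j)$. By Lemma~\ref{lem:labels}, some $\alpha\in B_{i,j}$ has $\alpha|_T=a$. The matching $M_i(\alpha)$ contains the pair $\{(u,x_u),(v,x_v)\}$ for every $\{u,v\}\in T$, and therefore covers $X$.
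\end{proof}

\section{Applications}\label{sec:app}
We apply Theorem~\ref{thm:main} to three measurement problems. In each of them the work consists of computing the value of a pattern. Optimality follows from the bound
\begin{equation}\label{eq:lower}
\chi(\cF_N(\cP))\ge\Bigl(\frac1{\nu(\cP)}-O\Bigl(\frac1N\Bigr)\Bigr)N^k,
\end{equation}
which is Theorem~\ref{thm:lower} below.

\subsection{Reduced density matrices}
Every entry of the $k$-RDM is a linear combination of expectation values of Majorana monomials of even degree at most $2k$. This leads to the problem of~\cite{BBO}.

\problem{$k$-RDM Scheduling}{The number $n$ of fermionic modes.}{Cover all even subsets of $[2n]$ of size at most $2k$ by as few perfect matchings as possible.}

\begin{thm}\label{thm:rdm}
For every fixed $k$, \textsc{$k$-RDM Scheduling} has a solution of size
\[
\Bigl(1+O\bigl((\log n)^{-1/(k+2)}\bigr)\Bigr)\binom{2n}{2k}\Big/\binom nk,
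\]
which can be computed in deterministic time $n^{k+1+o(1)}$. The least number of commuting groups that contain all Majorana monomials of degree $2k$ is $(1+o(1))(2n)^k/(2k-1)!!$.
\end{thm}
\begin{proof}
Take $c=1$ and $N=2n$. There is a single type $t$, a profile is a number $w\in[0,1]$, and $\haf_t(w)=(2k-1)!!\,w^k$. Hence the value is $(2k-1)!!$. By~\eqref{eq:count}, we have $(2n)^k/(2k-1)!!=(1+O(1/n))\binom{2n}{2k}/\binom nk$. Apply Theorem~\ref{thm:main} and extend the matchings to perfect matchings. The second statement follows from the first and from~\eqref{eq:lower}.
\end{proof}

For $k=2,3,4$ the leading terms are $\frac43n^2$, $\frac8{15}n^3$ and $\frac{16}{105}n^4$. Counted with multiplicity, the schedule covers $(1+o(1))\binom{2n}{2k}$ sets of size $2k$. As every such set is covered, all but $o(n^{2k})$ of them are covered exactly once.

\subsection{Parity symmetries}
Suppose that the state is a joint eigenstate of $s$ Pauli operators, where $s$ is fixed. Each $\gamma_v$ commutes or anticommutes with each of them, which gives $v$ a label in $\mathbb F_2^s$. A monomial whose labels do not sum to zero anticommutes with one of the symmetries, so its expectation value vanishes. We call the symmetries \emph{balanced} if all $2^s$ labels occur equally often.

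\problem{Symmetric $2$-RDM Scheduling}{A labeling of $[2n]$ by $\mathbb F_2^s$ in which all labels occur equally often.}{Cover all pairs, and all $4$-sets with label sum zero, by as few perfect matchings as possible.}

\begin{thm}\label{thm:sym}
For every fixed $s$, \textsc{Symmetric $2$-RDM Scheduling} has a solution of size $(\frac43\cdot2^{-s}+o(1))n^2$, which can be computed in deterministic time $n^{3+o(1)}$. Every partition of the required sets into commuting groups has at least $(\frac43\cdot2^{-s}-o(1))n^2$ groups.
\end{thm}
\begin{proof}
Let the $c=2^s$ sectors be the label classes, so that $N=2n/c$. Let $\cP$ consist of the types with sum zero. We show that $\nu(\cP)=3/c$. The theorem then follows from Theorem~\ref{thm:main} and~\eqref{eq:lower}, because $cN^2/3=\frac43\cdot2^{-s}n^2$.

For $d\in\mathbb F_2^s$, let $W^d$ be the profile with $W^d_{ab}=1$ if $a+b=d$, and $W^d_{ab}=0$ otherwise. In each of the three pairings of a type $t\in\cP$, the two pairs have the same sum. So each pairing contributes $1$ to $\haf_t(W^d)$ for exactly one $d$. A uniformly random $d$ thus gives $\nu(\cP)\ge3/c$.

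Conversely, for any profile $W$, the sum of $\haf_t(W)$ over all ordered quadruples $t$ is $3(\sum_{a,b}W_{ab})^2\le3c^2$. Exactly $c^3$ ordered quadruples have sum zero. For any distribution on profiles, one of them therefore has $\mathbb E\haf_t(W)\le3/c$.
\end{proof}

\subsection{Molecular Hamiltonians}
Consider $N$ spatial orbitals, with annihilation operators $a_{u\tau}$ for $u\in[N]$ and $\tau\in\{\uparrow,\downarrow\}$. When the orbitals are real, the electronic structure Hamiltonian is a linear combination of the identity, the operators
\[
A_{uv,\tau}=a^\dagger_{u\tau}a_{v\tau}+a^\dagger_{v\tau}a_{u\tau},
\]
and products of two such operators~\cite{Inoue}. As in~\cite{Inoue}, we want one schedule that works for all values of the coefficients.

\problem{Molecular Hamiltonian Scheduling}{The number $N$ of spatial orbitals.}{Cover all Majorana monomials that occur in the operators $A_{uv,\tau}$, or in products of two of them, by as few perfect matchings as possible.}

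\begin{thm}\label{thm:mol}
\textsc{Molecular Hamiltonian Scheduling} has a solution of size $(1+o(1))N^2$, which can be computed in deterministic time $N^{3+o(1)}$. Every partition of the required monomials into commuting groups has at least $N^2-O(N)$ groups.
\end{thm}
\begin{proof}
Write $a_{u\tau}=(\gamma_{u\tau}+\ii\gamma'_{u\tau})/2$, where the $\gamma_{u\tau}$ and $\gamma'_{u\tau}$ are the $4N$ Majorana operators. Expanding gives
\[
A_{uv,\tau}=\delta_{uv}I+\tfrac{\ii}2\bigl(\gamma_{u\tau}\gamma'_{v\tau}+\gamma_{v\tau}\gamma'_{u\tau}\bigr).
\]
Let sectors $1,2,3,4$ consist of the operators $\gamma_{u\uparrow}$, $\gamma'_{u\uparrow}$, $\gamma_{u\downarrow}$ and $\gamma'_{u\downarrow}$, respectively. Every required monomial has even degree at most $4$, and those of degree $4$ have their types in $\cP=\{1122,3344,1234\}$. Moreover, every monomial of type $1234$ is required.

Take the profile with $W_{12}=W_{21}=W_{34}=W_{43}=1$ and all other entries zero. It has $\haf_{1122}(W)=\haf_{3344}(W)=2$ and $\haf_{1234}(W)=1$. On the other hand, every profile satisfies
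\[
\haf_{1234}(W)=W_{12}W_{34}+W_{13}W_{24}+W_{14}W_{23}\le W_{12}+W_{13}+W_{14}\le1.
\]
Hence $\nu(\cP)=\nu(\{1234\})=1$. Apply Theorem~\ref{thm:main} to $\cP$, and~\eqref{eq:lower} to $\{1234\}$.
\end{proof}

The operators $A_{uv,\tau}$ measured in~\cite{Inoue} commute with the particle number, whereas our settings, like those of~\cite{BBO}, need not. Also, the lower bound concerns groupings of monomials. It does not apply to methods that adapt the orbital basis to the coefficients of a particular Hamiltonian.

\section{A lower bound for arbitrary commuting groups}\label{sec:lower}
Not every commuting family comes from a matching. When all monomials are required, the known bound $\binom nk$ on the size of a commuting family shows that the other families do not help. For a general pattern we need to know that every commuting family is close to one that comes from a matching. We prove this by the sunflower method of Deza, Erd\H{o}s and Frankl~\cite{DEF}; see~\cite{CP,FT} for the structure of the largest such families.

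\begin{lemma}\label{lem:structure}
Let $\cC$ be a commuting family of $2k$-subsets of a set $V$. Then some matching on $V$ covers all but $O(|V|^{k-1})$ members of $\cC$.
\end{lemma}
\begin{proof}
Extend $\cC$ to an inclusion-maximal commuting family $\cE$ of even subsets of $V$ of size at most $2k$. By maximality, $\cE$ contains every even set of size at most $2k$ that has an even intersection with all members of $\cE$. In particular, if $X,Y\in\cE$ and $Y\subseteq X$, then $X\setminus Y\in\cE$. Call the inclusion-minimal nonempty members of $\cE$ \emph{atoms}. It follows that every member of $\cE$ is a disjoint union of atoms.

We claim that each $v\in V$ lies in at most $\ell!\,(2k)^\ell$ atoms of any given size $\ell$. Otherwise, Theorem~\ref{thm:sunflower} gives $2k+1$ atoms $X_0,\dots,X_{2k}$ of size $\ell$ that contain $v$ and have a common pairwise intersection $K$. The set $K=X_0\cap X_1$ has even size, contains $v$, and is a proper subset of $X_0$. Any $Y\in\cE$ has at most $2k$ elements, so it misses one of the disjoint sets $X_i\setminus K$. For this $i$, the number $|Y\cap K|=|Y\cap X_i|$ is even. Thus $K\in\cE$, which contradicts the minimality of $X_0$. This proves the claim, and so there are $O(|V|)$ atoms in total.

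Two atoms of size $2$ cannot share exactly one element, so these atoms form a matching $M$. Take a member of $\cC$ that is not covered by $M$, and write it as a disjoint union of atoms. One of them has size at least $4$, so there are at most $k-1$ of them. There are only $O(|V|^{k-1})$ such unions.
\end{proof}

\begin{thm}\label{thm:lower}
For every pattern $\cP$, we have $\chi(\cF_N(\cP))\ge(1/\nu(\cP)-O(1/N))N^k$.
\end{thm}
\begin{proof}
Let $\cF_N(\cP)$ be the union of the commuting families $\cC_1,\dots,\cC_m$. Let $M_j$ be the matching that Lemma~\ref{lem:structure} gives for $\cC_j$, and let $W^j$ be its profile. By the definition of $\nu(\cP)$, some $t\in\cP$ satisfies $\frac1m\sum_j\haf_t(W^j)\le\nu(\cP)$.

There are $\Omega(N^{2k})$ sets of type $t$. By Lemmas~\ref{lem:profile} and~\ref{lem:structure}, the fraction of them that belong to $\cC_j$ is at most $N^{-k}\haf_t(W^j)+O(N^{-k-1})$. Every set of type $t$ belongs to some $\cC_j$. Summing over $j$, we obtain
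\[
1\le mN^{-k}\bigl(\nu(\cP)+O(1/N)\bigr),
\]
which gives the required bound on $m$.
\end{proof}

\section{Conclusions}\label{sec:concl}
We have determined the leading term of the number of commuting groups needed for Majorana monomials of any fixed degree, with or without sector constraints. Matchings are asymptotically as good as arbitrary commuting groups, and integral schedules are asymptotically as good as fractional ones. The following questions remain open.

\begin{itemize}
\item Can the relative error in Theorem~\ref{thm:rdm} be reduced to $n^{-\Omega(1)}$? Our blocks have size exponential in a power of their number, and this is what limits the error term.

\item Is~\eqref{eq:count} attained exactly for infinitely many $n$ when $k\ge2$ is fixed? This asks for infinitely many $(n-k,k)$-factorisations of index $1$.

\item How does the optimum compare with~\eqref{eq:count} when $k$ grows with $n$?

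\item Can the bound of Theorem~\ref{thm:mol} be reached when every setting must consist of commuting operators $A_{uv,\tau}$, as in~\cite{Inoue}?
\end{itemize}

\end{document}
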